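\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\z}{\mathbf z}
\newcommand{\W}{\mathcal W}
\newcommand{\Hn}{\mathcal H^{N-1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[A short proof for crystalline inverse mean curvature flow]{Anisotropic and crystalline inverse mean curvature flow: a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabezas-Rivas, Moll and Solera proved that, for any norm on $\R^N$ and any bounded Lipschitz initial domain, the anisotropic inverse mean curvature flow has a unique weak solution, which arises from the $p$-capacitary potentials as $p\searrow1$. We give a short proof that relies only on textbook facts about Sobolev and $BV$ functions. A single inequality, obtained with off-centre mollifiers, excludes jumps, identifies the limit equation and gives the comparison principle. The boundary condition follows from the Wulff barriers and Rademacher's theorem. The potentials and their barriers are also treated from scratch.
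\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

\subsection{From $p$-harmonic functions to inverse mean curvature flow (IMCF)}

In the level set formulation of Huisken and Ilmanen \cite{HI}, the IMCF is described by its arrival time $v$, which solves $\divi(\nabla v/|\nabla v|)=|\nabla v|$. Moser \cite{Mo07,Mo08} observed that, if $u$ is positive and $p$-harmonic, then $v=(1-p)\log u$ satisfies
\[
\divi\big(|\nabla v|^{p-2}\nabla v\big)=|\nabla v|^p,
\]
and he constructed the flow by letting $p\searrow1$. Della Pietra, Gavitone and Xia \cite{DGX} extended this construction to smooth elliptic norms and smooth initial data.

\subsection{The anisotropic problem}

Let $N\ge2$, let $F$ be any norm on $\R^N$ and let $F^\circ$ be its dual. The Wulff shapes are the sets $\W_r(y)=\{x:F^\circ(x-y)<r\}$, and $\W_r=\W_r(0)$. Fix a bounded open set $\Omega\ni0$ with Lipschitz boundary and put $\Omega^e=\R^N\setminus\overline\Omega$. For $1<p<N$, the $p$-capacitary potential of $\Omega$ solves
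\begin{equation}\label{Pp}
\begin{cases}
\divi\big(F^{p-1}(\nabla u)\,\partial F(\nabla u)\big)=0&\text{in }\Omega^e,\\
u=1&\text{on }\partial\Omega,\\
u\to0&\text{as }|x|\to\infty,
\end{cases}
\end{equation}
while the anisotropic flow (A-IMCF) starting from $\Omega$ is governed by
\begin{equation}\label{P1}
\begin{cases}
\divi\big(\partial F(Dv)\big)=F(Dv)&\text{in }\Omega^e,\\
v=0&\text{on }\partial\Omega,\\
v\to\infty&\text{as }|x|\to\infty.
\end{cases}
\end{equation}
Weak solutions are understood as in \cite{CMS}; see Definitions \ref{def1} and \ref{defp}. Our purpose is to reprove the main theorem of that paper.

\begin{theorem}[Cabezas-Rivas, Moll and Solera {\cite[Theorem 1.1]{CMS}}]\label{main}
For each $1<p<N$, problem \eqref{Pp} has exactly one weak solution $u_p$, and $u_p>0$. As $p\searrow1$, the functions $v_p=(1-p)\log u_p$ converge in $L^q_\loc(\Omega^e)$, for every $1\le q<\infty$, to a function $v\in BV_\loc(\Omega^e)\cap L^\infty_\loc(\Omega^e)$ such that:
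\begin{enumerate}
\item[(a)] $v$ is a weak solution of \eqref{P1}, and there is no other.
\item[(b)] The approximate discontinuity set $S_v$ satisfies $\Hn(S_v)=0$.
\item[(c)] Whenever $\W_{r_1}\subset\Omega\subset\W_{r_2}$,
\[
(N-1)\log\frac{F^\circ(x)}{r_2}\le v(x)\le(N-1)\log\frac{F^\circ(x)}{r_1}\quad\text{for a.e. }x\in\Omega^e.
\]
\end{enumerate}
\end{theorem}

In \cite{CMS} the convergence is stated along a sequence and for $q<N/(N-1)$; the form above follows from it by (a) and the local bounds on $v_p$. The barriers in (c) are ordered as in \cite[Theorem 5.1]{CMS}, since they are interchanged in the arXiv statement of Theorem 1.1 there.

\subsection{Earlier work and the present argument}

The proof in \cite{CMS} builds on the Euclidean $BV$ theory of Maz\'on and Segura de Le\'on \cite{MS13,MS15}. It uses much of the calculus of divergence-measure fields: normal traces on the boundary and on jump sets, Green's formula, and jump and chain rules for Anzellotti's pairing \cite{Anz}. The boundary condition requires a relaxation theorem. The potentials and their barriers come from \cite{CMS2}, where they are obtained through maximal monotone operators and approximation of $F$. Two recent papers work with the same notion of solution for Riemannian metrics: Fogagnolo, Gatti and Pluda \cite{FGP} prove existence and uniqueness for continuous metrics, and Chen and Lien \cite{CL} prove Lipschitz regularity and approximation results for smooth ones. Both use the pairing calculus, and neither treats general norms.

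We keep the overall scheme of \cite{Mo07,MS15,CMS}, including the energy estimate and the use of the divergence-free field $e^{-v}\z$. The tools just listed are replaced by four short arguments.

\smallskip
(i) \emph{A one-sided inequality.} If $F^\circ(\z)\le1$ and $\divi\z\ge0$, then
\[
\divi(\phi\z)\le\phi^\wedge\divi\z+F(D\phi),
\]
where $\phi^\wedge$ takes the smaller of the two values at a jump of $\phi$. This is all we need to know about divergence-measure fields. Such one-sided pairings are due to Scheven and Schmidt \cite{SS} and were developed by Crasta, De Cicco and Malusa \cite{CDM}; see also \cite{BOP} for the use of modified pairings in $1$-Laplace equations with gradient terms. We prove the inequality directly, by shifting the mollifier in the regularization argument of Chen and Frid \cite{CF}.

(ii) \emph{A Kato-type inequality.} For two solutions we exhibit a vector field whose divergence has a sign and controls the variation of both. Uniqueness follows by integrating it. Testing the two equations with different functions goes back to \cite[Theorem 2.2]{HI} and \cite{MS13}. The closest computation known to us is in \cite[Section 3]{CL}, which also controls both variations. There, as in \cite{HI,CMS}, the solutions are first rescaled; here no rescaling or truncation of the solutions is needed.

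(iii) \emph{Comparison for $p>1$ by homogeneity.} Without strict convexity, the usual test only shows that $F(\nabla u_1)=F(\nabla u_2)$ on $\{u_1>u_2\}$. Repeating it with $\lambda u_1$ in place of $u_1$ forces both gradients to vanish.

(iv) \emph{Boundary values from barriers.} Inner barriers are used in \cite{Mo08} and \cite[Section 6]{CMS} under an interior ball condition. A Lipschitz domain satisfies an asymptotic form of this condition at almost every boundary point, and that is enough.

\subsection{Structure of the paper}

Section \ref{s2} lists the standard facts we quote and proves (i). Section \ref{s3} deals with jumps and uniqueness for \eqref{P1}, and Section \ref{s4} with problem \eqref{Pp}. In Section \ref{s5} we let $p\searrow1$ and complete the proof of Theorem \ref{main}. No result of \cite{CMS} or \cite{CMS2} is used.

\section{Background material: norms and $BV$ functions}\label{s2}

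\subsection{Anisotropies}

We have $\zeta\cdot\xi\le F^\circ(\zeta)F(\xi)$, and the subdifferential of $F$ at $\xi$ is the non-empty set
\[
\partial F(\xi)=\{\zeta: F^\circ(\zeta)\le1,\ \zeta\cdot\xi=F(\xi)\}.
\]
Exchanging the roles of $F$ and $F^\circ$ gives
\begin{equation}\label{euler}
F(\nabla F^\circ(x))=1,\qquad x\cdot\nabla F^\circ(x)=F^\circ(x)\qquad\text{for a.e. }x.
\end{equation}
For an $\R^N$-valued Radon measure $m$, set $F(m)=F(m/|m|)\,|m|$. Then $F(m_1+m_2)\le F(m_1)+F(m_2)$, and $F(fm)=|f|F(m)$ for scalar $f$.

\subsection{Functions of bounded variation}

For $U\subset\R^N$ open, write $\mathcal B(U)=BV_\loc(U)\cap L^\infty_\loc(U)$. A function $\phi\in\mathcal B(U)$ has an approximate limit $\tilde\phi$ outside the set $S_\phi$. On the jump set $J_\phi\subset S_\phi$ it has one-sided approximate limits $\phi^+\ne\phi^-$ in the directions $\pm\nu_\phi$. We define
\[
\phi^*=\phi^\wedge=\tilde\phi\ \text{ off }S_\phi,\qquad
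\phi^*=\frac{\phi^++\phi^-}2,\quad\phi^\wedge=\min\{\phi^+,\phi^-\}\ \text{ on }J_\phi.
\]
The following facts are taken from \cite{AFP}.

\begin{enumerate}
\item[(F1)] (Lemma 3.76, Theorem 3.78.) The measure $|D\phi|$ vanishes on $\Hn$-null sets, $\Hn(S_\phi\setminus J_\phi)=0$, and $D\phi=(\phi^+-\phi^-)\nu_\phi\Hn$ on $J_\phi$.
\item[(F2)] (Theorem 3.96.) If $w\in\mathcal B(U)^k$ and $f\in C^1(\R^k)$, then $f(w)\in\mathcal B(U)$. Its derivative is $\sum_i\partial_if(\tilde w)Dw_i$ off $J_w$, and $(f(w^+)-f(w^-))\nu_w\Hn$ on $J_w$.
\item[(F3)] (Theorems 3.23 and 2.38.) A sequence $(\phi_k)$ bounded in $BV_\loc(U)$ has a subsequence converging in $L^1_\loc(U)$ to some $\phi\in BV_\loc(U)$. Along it, $\int\eta\,dF(D\phi)\le\liminf\int\eta\,dF(D\phi_k)$ for all $0\le\eta\in C_c(U)$.
\end{enumerate}

\subsection{A one-sided product inequality}

\begin{lemma}\label{key}
Let $\z$ be a measurable field on $U$ such that $F^\circ(\z)\le1$ and $\mu:=\divi\z$ is a non-negative measure. Then $\mu$ vanishes on $\Hn$-null sets and, for every $\phi\in\mathcal B(U)$,
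\begin{equation}\label{onesided}
\divi(\phi\z)\le\phi^\wedge\mu+F(D\phi)\quad\text{as measures in }U.
\end{equation}
\end{lemma}

\begin{proof}
Testing with a cut-off function gives $\mu(B_r(x))\le Cr^{N-1}$ whenever $B_{2r}(x)\subset U$. This proves the first claim.

Take $0\le\rho\in C_c^\infty(\R^N)$ with $\int\rho=1$, not necessarily even, and let $\phi_\eps(x)=\int\phi(x+\eps y)\rho(y)\,dy$. Since $\phi_\eps$ is smooth,
\[
\divi(\phi_\eps\z)=\phi_\eps\mu+\z\cdot\nabla\phi_\eps\le\phi_\eps\mu+F(\nabla\phi_\eps).
\]
By convexity, $F(\nabla\phi_\eps)$ is bounded by the corresponding mollification of $F(D\phi)$, which tends to $F(D\phi)$ in distributions as $\eps\to0$. Moreover, $\phi_\eps$ converges pointwise to
\[
\phi^\rho:=\tilde\phi\ \text{ off }S_\phi,\qquad
\phi^\rho:=t\phi^++(1-t)\phi^-\ \text{ on }J_\phi,\quad t=\int_{\{y\cdot\nu_\phi>0\}}\rho\,dy.
\]
By (F1) this convergence holds $\mu$-a.e., so dominated convergence yields
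\begin{equation}\label{rho}
\divi(\phi\z)-F(D\phi)\le\phi^\rho\mu.
\end{equation}
In particular, the left-hand side is a Radon measure.

Now choose $2N$ kernels $\rho$, supported in the balls $B_1(\pm Ne_j)$. Every unit vector $\nu$ has a coordinate with $|\nu_j|\ge1/N$, so each of the half-spaces $\{\pm y\cdot\nu>0\}$ contains one of these balls. Hence the minimum of the $2N$ functions $\phi^\rho$ is $\phi^\wedge$. Applying \eqref{rho} on the Borel set where $\phi^\rho=\phi^\wedge$, for each of these kernels, we obtain \eqref{onesided}.
\end{proof}

\section{Definition and uniqueness of solutions of A-IMCF}\label{s3}

\subsection{Weak solutions and absence of jumps}

We say that a function $\theta$ on $\Omega^e$ has \emph{zero trace} if
\begin{equation}\label{trace}
\lim_{r\to0}r^{-N}\int_{B_r(x)\cap\Omega^e}|\theta|=0\quad\text{for }\Hn\text{-a.e. }x\in\partial\Omega.
\end{equation}
This is the usual notion when $\theta$ is $BV$ up to $\partial\Omega$ \cite[Theorem 3.87]{AFP}. The solution we construct is bounded and $BV$ up to $\partial\Omega$, but uniqueness will not require either property.

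\begin{definition}\label{def1}
A non-negative $v\in\mathcal B(\Omega^e)$ is a \emph{weak solution} of \eqref{P1} if it has zero trace, it tends to $\infty$ as $|x|\to\infty$, and there is a measurable field $\z$ with $F^\circ(\z)\le1$ such that
\[
\divi\z=(\z,Dv)=F(Dv)\quad\text{as measures in }\Omega^e.
\]
Here $(\z,Dv):=\divi(v\z)-v^*\divi\z$ is Anzellotti's pairing.
\end{definition}

We shall always write these two equalities in the form
\begin{equation}\label{eq}
\divi\z=\mu,\qquad\divi(v\z)=(1+v^*)\mu,\qquad\text{where }\mu=F(Dv).
\end{equation}

\begin{lemma}\label{nojump}
Every weak solution satisfies $\Hn(S_v)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq} and Lemma \ref{key}, $(1+v^*)\mu\le(1+v^\wedge)\mu$. Since $v^*>v^\wedge$ on $J_v$, we get $\mu(J_v)=0$, and (F1) gives the claim.
\end{proof}

\subsection{Uniqueness}

Let $v_1,v_2$ be weak solutions, with fields $\z_i$ and measures $\mu_i=F(Dv_i)$. By Lemma \ref{nojump} we may identify $v_i$ with $\tilde v_i$, and the chain rule (F2) has no jump term.

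\begin{lemma}\label{twovar}
Let $\phi\in C^1(\R^2)$, and evaluate $\phi$ and its derivatives at $(v_1,v_2)$. Then
\[
\divi(\phi\,\z_1)\le(\phi+\partial_1\phi)\,\mu_1+|\partial_2\phi|\,\mu_2\quad\text{in }\Omega^e,
\]
and the same holds with the indices $1$ and $2$ exchanged.
\end{lemma}

\begin{proof}
Given an open set $U\Subset\Omega^e$, take $\delta>0$ so small that $1+\delta\,\partial_1\phi\ge0$ in $U$. Lemma \ref{key} and (F2) give
\[
\divi\big((v_1+\delta\phi)\z_1\big)\le(v_1+\delta\phi)\mu_1+(1+\delta\,\partial_1\phi)\mu_1+\delta|\partial_2\phi|\mu_2\quad\text{in }U.
\]
Subtract $\divi(v_1\z_1)=(1+v_1)\mu_1$ and divide by $\delta$.
\end{proof}

\begin{theorem}\label{unique}
Problem \eqref{P1} has at most one weak solution.
\end{theorem}

\begin{proof}
By symmetry, it is enough to show that $v_2\le v_1$.

\smallskip
\noindent\textbf{Step 1: A Kato-type inequality.}
For $s\in\R$, put $\theta(s)=(1-e^{-s})_+$ and
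\[
G=\theta^3,\qquad\Psi=G+G'=\theta^2(3-2\theta),\qquad\Phi=2G+G'=\theta^2(3-\theta).
\]
The functions $\Phi$ and $\Psi$ are $C^1$ and non-decreasing, they lie between $0$ and $3\theta$, and $\Phi-\Psi=G$. Fix $h\ge1$ and let $\chi(t)=(h-t)_+^{3h}$, so that $\chi'\le-3\chi$ on $[0,\infty)$. From now on $\chi$ is evaluated at $v_1$, and $\theta,G,\Phi,\Psi$ at $v_2-v_1$. Lemma \ref{twovar} gives
\begin{align*}
\divi(\chi\Phi\,\z_1)&\le(\chi\Phi+\chi'\Phi-\chi\Phi')\,\mu_1+\chi\Phi'\,\mu_2,\\
\divi(-\chi\Psi\,\z_2)&\le(\chi\Psi'-\chi'\Psi)\,\mu_1-\chi(\Psi+\Psi')\,\mu_2.
\end{align*}
In the sum, the coefficient of $\mu_1$ is $\chi(\Phi-G')+\chi'G=(2\chi+\chi')G$, and that of $\mu_2$ is $\chi(G'-\Psi)=-\chi G$. Therefore
\begin{equation}\label{kato}
\divi Z\le-g\,(\mu_1+\mu_2),\quad\text{where}\quad Z=\chi(\Phi\z_1-\Psi\z_2),\quad g=\chi G.
\end{equation}

\smallskip
\noindent\textbf{Step 2: Integration.}
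As $v_1\to\infty$, both $Z$ and $g$ vanish outside a ball. Moreover $|Z|+g\le C\theta$, and $\theta$ has zero trace because $0\le\theta\le\min\{1,v_2\}$.

Let $d$ be the distance to $\Omega$. Since $\partial\Omega$ is Lipschitz, there is $c>0$ such that $\Hn(\partial\Omega\cap B_{2r}(y))\ge cr^{N-1}$ whenever $r$ is small and $0<d(y)<r$. By Fubini's theorem, \eqref{trace} and dominated convergence,
\[
\frac cr\int_{\{0<d<r\}}\theta\le\int_{\partial\Omega}\bigg(r^{-N}\int_{B_{2r}(x)\cap\Omega^e}\theta\bigg)d\Hn(x)\longrightarrow0\quad\text{as }r\to0.
\]
Testing \eqref{kato} with the Lipschitz function $\eta_r=\min\{1,(2d/r-1)_+\}$, we find
\[
\int\eta_r\,g\,d(\mu_1+\mu_2)\le\int Z\cdot\nabla\eta_r\le\frac Cr\int_{\{0<d<r\}}\theta\longrightarrow0.
\]
Thus $g=0$ almost everywhere with respect to $\mu_1+\mu_2$. By (F2), $|Dg|\ll\mu_1+\mu_2$ and $D(g^2)=2g\,Dg=0$. So $g$ is constant on each component of $\Omega^e$. Every component contains a one-sided neighbourhood of a point of $\partial\Omega$, and $g$ has zero trace. Hence $g=0$, that is, $v_2\le v_1$ a.e.\ in $\{v_1<h\}$. Finally, let $h\to\infty$.
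\end{proof}

\section{Existence and uniqueness for the approximating problems}\label{s4}

\subsection{Comparison and barriers}

Let $1<p<N$ and
\[
X=\{u\in L^{Np/(N-p)}(\R^N):\nabla u\in L^p\},\qquad X_0=\{u\in X:u=0\text{ a.e. in }\Omega\}.
\]
By Sobolev's inequality, $X$ is a reflexive Banach space with norm $\|\nabla u\|_{L^p}$. As $\partial\Omega$ is Lipschitz, $C_c^\infty(\Omega^e)$ is dense in $X_0$, and $X$ contains the extension by $1$ of any function on $\Omega^e$ with trace $1$ and the same integrability.

\begin{definition}\label{defp}
We call $u\in X$ \emph{$p$-harmonic} in $\Omega^e$ if there is a field $\sigma\in F^{p-1}(\nabla u)\,\partial F(\nabla u)$ with $\divi\sigma=0$ in $\Omega^e$. Equivalently,
\begin{equation}\label{sigma}
F^\circ(\sigma)\le F^{p-1}(\nabla u),\quad\sigma\cdot\nabla u=F^p(\nabla u),\quad\int_{\Omega^e}\sigma\cdot\nabla\varphi=0\ \ \forall\varphi\in X_0.
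\end{equation}
It is a \emph{weak solution} of \eqref{Pp} if, in addition, $u=1$ in $\Omega$ and $u\to0$ at infinity.
\end{definition}

\begin{lemma}\label{compp}
Let $u_1,u_2\in X$ be $p$-harmonic in $\Omega^e$. If $u_1\ge0$ in $\R^N$ and $u_1\le u_2$ in $\Omega$, then $u_1\le u_2$ in $\R^N$.
\end{lemma}

\begin{proof}
For $0<\lambda\le1$, let $A_\lambda=\{\lambda u_1>u_2\}$, $a=\lambda F(\nabla u_1)$ and $b=F(\nabla u_2)$. Testing both equations with $(\lambda u_1-u_2)_+\in X_0$ gives
\[
0=\int_{A_\lambda}(\lambda^{p-1}\sigma_1-\sigma_2)\cdot(\lambda\nabla u_1-\nabla u_2)\ge\int_{A_\lambda}(a^{p-1}-b^{p-1})(a-b).
\]
So $\lambda F(\nabla u_1)=F(\nabla u_2)$ a.e.\ in $A_\lambda$. If $\lambda<1$, then $A_\lambda\subset A_1$, so also $F(\nabla u_1)=F(\nabla u_2)$ a.e.\ in $A_\lambda$. Both gradients therefore vanish there, and $(\lambda u_1-u_2)_+$ is constant, hence zero. Let $\lambda\nearrow1$.
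\end{proof}

\begin{proposition}\label{potential}
Problem \eqref{Pp} has a unique weak solution $u_p$. It satisfies $0<u_p\le1$ and, whenever $\W_r(y)\subset\Omega\subset\W_R(y)$, the function $v_p=(1-p)\log u_p$ obeys
\begin{equation}\label{barrier}
(N-p)\log\frac{F^\circ(x-y)}R\le v_p(x)\le(N-p)\log\frac{F^\circ(x-y)}r\quad\text{a.e. in }\Omega^e.
\end{equation}
\end{proposition}

\begin{proof}
The functional $I(\xi)=\frac1p\int F^p(\xi)$ is convex and continuous on $L^p(\R^N;\R^N)$. By the direct method, $I(\nabla u)$ has a minimizer $u$ among the functions of $X$ equal to $1$ in $\Omega$. Use the Hahn--Banach theorem to separate the open epigraph of $I$ from the affine set $(\nabla u+\nabla X_0)\times\{I(\nabla u)\}$. This gives $\sigma\in L^{p/(p-1)}$ that annihilates $\nabla X_0$ and satisfies
\[
I(\xi)\ge I(\nabla u)+\int\sigma\cdot(\xi-\nabla u)\quad\text{for all }\xi.
\]
Take $\xi$ equal to a rational vector on a bounded measurable set and to $\nabla u$ elsewhere. It follows that, almost everywhere, $\sigma\in\partial(F^p/p)(\nabla u)=F^{p-1}(\nabla u)\,\partial F(\nabla u)$. Thus $u$ is $p$-harmonic in $\Omega^e$.

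Now let $u\in X$ be any function that is $p$-harmonic in $\Omega^e$ and equals $1$ in $\Omega$. Testing with $(u-1)_+$ shows that $u\le1$. Set
\[
\alpha=\frac{N-p}{p-1},\qquad \beta(x)=\min\Big\{1,\Big(\frac r{F^\circ(x-y)}\Big)^{\alpha}\Big\}.
\]
Then $\beta\in X$, because $p<N$. By \eqref{euler}, $\beta$ is $p$-harmonic in $\Omega^e$, its field being a constant multiple of the divergence-free field $(x-y)/F^\circ(x-y)^N$. The inequalities $\beta\le u\le(R/r)^\alpha\beta$ hold in $\Omega$. By Lemma \ref{compp}, applied first to the left one, they hold everywhere. This proves \eqref{barrier}, and shows that $u$ is positive and tends to $0$ at infinity. Uniqueness follows from Lemma \ref{compp} as well.
\end{proof}

\subsection{Change of variable}

By Proposition \ref{potential}, $v_p$ is non-negative, vanishes in $\Omega$ and belongs to $W^{1,p}_\loc(\R^N)\cap L^\infty_\loc(\R^N)$. Let $\sigma_p$ be a field associated with $u_p$, extended by zero to $\Omega$, and put $\z_p=-(p-1)^{p-1}e^{v_p}\sigma_p$. From \eqref{sigma} we get
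\begin{equation}\label{zp}
F^\circ(\z_p)\le F^{p-1}(\nabla v_p),\qquad\z_p\cdot\nabla v_p=F^p(\nabla v_p).
\end{equation}
For $f\in C^1(\R)$ and $\eta\in C_c^1(\R^N)$, the choice $\varphi=\eta f(v_p)e^{v_p}$ in \eqref{sigma} yields
\begin{equation}\label{test}
-\int f(v_p)\,\z_p\cdot\nabla\eta=\int\eta\,(f+f')(v_p)\,F^p(\nabla v_p).
\end{equation}
This choice is admissible if $\eta$ is supported in $\Omega^e$, or if $f(0)=0$.

\section{Existence of solutions of A-IMCF}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions about $u_p$ are in Proposition \ref{potential}. Let $1<p<3/2$. We shall use Young's inequality in the forms
\begin{equation}\label{young}
a\le a^p+(p-1),\qquad a^{p-1}\le1+(p-1)a^p\qquad(a\ge0).
\end{equation}

\smallskip
\noindent\textbf{Step 1: Compactness.}
In \eqref{test}, take $f(t)=1-e^{-t}$ and the test function $\eta^p$, with $0\le\eta\in C_c^1(\R^N)$. Since $f+f'=1$ and $0\le f(v_p)\le1$, \eqref{zp} and H\"older's inequality give
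\begin{equation}\label{energy}
\int\eta^pF^p(\nabla v_p)\le p^p\int F^p(\nabla\eta).
\end{equation}
Together with \eqref{barrier}, this bounds $v_p$ in $W^{1,1}_\loc(\R^N)\cap L^\infty_\loc(\R^N)$, uniformly in $p$. It also bounds $\z_p$ in $L^2_\loc(\R^N)$, as $F^\circ(\z_p)^2\le1+F^p(\nabla v_p)$. Hence every sequence $p\searrow1$ has a subsequence along which
\[
v_p\to v\ \text{ a.e. and in }L^q_\loc(\R^N)\text{ for all }q<\infty,\qquad\z_p\rightharpoonup\z\ \text{ in }L^2_\loc(\R^N),
\]
with $0\le v\in\mathcal B(\R^N)$. For any bounded measurable set $A$, convexity, \eqref{young} and \eqref{energy} give
\[
\int_AF^\circ(\z)\le\liminf_{p\searrow1}\int_AF^{p-1}(\nabla v_p)\le|A|,
\]
so $F^\circ(\z)\le1$. The bounds \eqref{barrier} pass to the limit with $N-1$ in place of $N-p$. In particular, (c) holds and $v\to\infty$ at infinity.

\smallskip
\noindent\textbf{Step 2: The equation.}
Let $f,g\in C^1(\R)$ satisfy $g'=f+f'\ge0$ on $[0,\infty)$, and let $0\le\eta\in C_c^1(\Omega^e)$. By \eqref{test} and \eqref{young},
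\[
-\int f(v_p)\,\z_p\cdot\nabla\eta\ge\int\eta\,F(\nabla g(v_p))-(p-1)\int\eta\,g'(v_p).
\]
Letting $p\searrow1$ and using (F3), we obtain $\divi(f(v)\z)\ge F(Dg(v))$ in $\Omega^e$. For $f(t)=1$, $f(t)=-e^{-t}$ and $f(t)=t$, this reads
\[
\mu:=\divi\z\ge F(Dv),\qquad\divi(-e^{-v}\z)\ge0,\qquad\divi(v\z)\ge(1+v^*)F(Dv),
\]
where we used $D(v+v^2/2)=(1+v^*)Dv$, a case of (F2). The first inequality allows us to apply Lemma \ref{key}. By (F2) and the mean value theorem, $F(De^{-v})\le e^{-v^\wedge}F(Dv)$, so
\[
0\le\divi(-e^{-v}\z)\le-e^{-v^\wedge}\mu+F(De^{-v})\le e^{-v^\wedge}\big(F(Dv)-\mu\big).
\]
Hence $\mu=F(Dv)$. A second application of Lemma \ref{key} gives
\[
(1+v^*)\mu\le\divi(v\z)\le(1+v^\wedge)\mu\le(1+v^*)\mu,
\]
and \eqref{eq} is proved.

\smallskip
\noindent\textbf{Step 3: The boundary condition.}
By Rademacher's theorem, $\partial\Omega$ is differentiable at $\Hn$-almost every point. Let $x_0$ be such a point, with inner unit normal $\nu$. Pick $e\in\partial F(\nu)$, so that $e\cdot\nu=F(\nu)$ and $F^\circ(e)=1$, and fix $0<\eps<1$. Every $x\in\W_{(1-\eps)r}(x_0+re)$ satisfies
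\[
(x-x_0)\cdot\nu\ge\eps rF(\nu),\qquad|x-x_0|\le Cr.
\]
By differentiability, this Wulff shape lies in $\Omega$ when $r$ is small. For such an $r$, the limit form of \eqref{barrier} gives
\[
0\le v(x)\le(N-1)\log\frac{F^\circ(x-x_0-re)}{(1-\eps)r}\quad\text{a.e. in }\Omega^e.
\]
As $x\to x_0$, the right-hand side tends to $-(N-1)\log(1-\eps)$. Since $\eps$ is arbitrary, $v$ has essential limit $0$ at $x_0$. In particular, $v$ has zero trace.

\smallskip
\noindent\textbf{Step 4: Conclusion.}
We have shown that $v$ is a weak solution of \eqref{P1} satisfying (c). Theorem \ref{unique} gives (a), and Lemma \ref{nojump} gives (b). By uniqueness, the limit in Step 1 does not depend on the subsequence, so the whole family $v_p$ converges to $v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}. Oxford University Press, New York, 2000.

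\bibitem{Anz} G. Anzellotti, Pairings between measures and bounded functions and compensated compactness. \emph{Ann. Mat. Pura Appl.} (4) \textbf{135} (1983), 293--318.

\bibitem{BOP} F. Balducci, F. Oliva and F. Petitta, Finite energy solutions for nonlinear elliptic equations with competing gradient, singular and $L^1$ terms. arXiv:2308.16129.

\bibitem{CMS} E. Cabezas-Rivas, S. Moll and M. Solera, Weak solutions of anisotropic (and crystalline) inverse mean curvature flow as limits of $p$-capacitary potentials. \emph{J. Funct. Anal.} \textbf{287} (2024), 110642. Numbering refers to arXiv:2404.01668.

\bibitem{CMS2} E. Cabezas-Rivas, S. Moll and M. Solera, Characterization of the subdifferential and minimizers for the anisotropic $p$-capacity. \emph{Adv. Calc. Var.} \textbf{18} (2025), 25--48.

\bibitem{CF} G.-Q. Chen and H. Frid, Divergence-measure fields and hyperbolic conservation laws. \emph{Arch. Ration. Mech. Anal.} \textbf{147} (1999), 89--118.

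\bibitem{CL} W.-C. Chen and C.-K. Lien, Local regularity and $p$-harmonic approximation for weak inverse mean curvature flow. arXiv:2611.10533.

\bibitem{CDM} G. Crasta, V. De Cicco and A. Malusa, Pairings between bounded divergence-measure vector fields and BV functions. \emph{Adv. Calc. Var.}, doi:10.1515/acv-2020-0058; arXiv:1902.06052.

\bibitem{DGX} F. Della Pietra, N. Gavitone and C. Xia, Motion of level sets by inverse anisotropic mean curvature. \emph{Comm. Anal. Geom.} \textbf{31} (2023), 97--118.

\bibitem{FGP} M. Fogagnolo, G. Gatti and A. Pluda, Scalar curvature, inverse mean curvature flow for continuous metrics and applications. arXiv:2612.04138.

\bibitem{HI} G. Huisken and T. Ilmanen, The inverse mean curvature flow and the Riemannian Penrose inequality. \emph{J. Differential Geom.} \textbf{59} (2001), 353--437.

\bibitem{MS13} J. M. Maz\'on and S. Segura de Le\'on, The Dirichlet problem for a singular elliptic equation arising in the level set formulation of the inverse mean curvature flow. \emph{Adv. Calc. Var.} \textbf{6} (2013), 123--164.

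\bibitem{MS15} J. M. Maz\'on and S. Segura de Le\'on, A non-homogeneous elliptic problem dealing with the level set formulation of the inverse mean curvature flow. \emph{J. Differential Equations} \textbf{259} (2015), 2762--2806.

\bibitem{Mo07} R. Moser, The inverse mean curvature flow and $p$-harmonic functions. \emph{J. Eur. Math. Soc.} \textbf{9} (2007), 77--83.

\bibitem{Mo08} R. Moser, The inverse mean curvature flow as an obstacle problem. \emph{Indiana Univ. Math. J.} \textbf{57} (2008), 2235--2256.

\bibitem{SS} C. Scheven and T. Schmidt, BV supersolutions to equations of 1-Laplace and minimal surface type. \emph{J. Differential Equations} \textbf{261} (2016), 1904--1932.

\end{thebibliography}

\end{document}
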